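\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{tcolorbox}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\E}{\mathbb{E}}

\title{Local Ratio on Random Batches in the MapReduce Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Harvey, Liaw and Liu showed that a maximum weight matching in a graph with $n$ vertices and $n^{1+c}$ edges can be $2$-approximated in $O(c/\mu)$ MapReduce rounds with $O(n^{1+\mu})$ space per machine, or in $O(\log n)$ rounds with $O(n)$ space. We give a shorter proof. The edges are split once into random batches of geometrically increasing size, and each batch is processed greedily. A single coin-tossing lemma then handles every iteration and every $\mu\ge0$. The same lemma gives their $2$-approximation for weighted vertex cover and their $f$-approximation for weighted set cover.
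\end{abstract}

\section{Introduction}

In the MapReduce model \cite{KSV10}, the input is too large for any one machine, and an algorithm is judged mainly by its number of communication rounds. A common way to run a sequential algorithm in this model is to give a central machine a small part of the input and use the result to discard much of the rest. The work lies in proving that enough is discarded.

Harvey, Liaw and Liu \cite{HLL18} carried out this plan for the local ratio method, with no loss in the approximation ratio. Their main result is a $2$-approximation for maximum weight matching that uses $O(n^{1+\mu})$ space per machine. It takes $O(c/\mu)$ rounds when $\mu=\omega(\log\log n/\log n)$ and $O(\log n)$ rounds when $\mu=0$ \cite[Theorem~5.6]{HLL18}. Its companion is an $f$-approximation for weighted set cover, which includes a $2$-approximation for weighted vertex cover \cite[Theorem~2.4]{HLL18}. We prove both theorems from scratch, with a somewhat different algorithm. We do not treat the results of that paper on greedy algorithms, colouring or $b$-matching.

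\subsection{Techniques and Contributions}

The matching algorithm of \cite{HLL18} draws a new sample in each iteration, at a rate that depends on how many edges survive, and lets each vertex reduce its heaviest sampled edge. The analysis follows the maximum degree. It has one lemma for the first iteration and another for later iterations, and it applies the latter repeatedly until the graph is small. Linear space needs a second argument, based on heavy and light vertices and a coupling. Set cover needs a third, based on a union bound over all subfamilies.

We replace these three arguments by Lemma~\ref{lem:batch}. Two choices make this possible.

The first is to process a batch of edges \emph{in decreasing order of residual weight}. The edges reduced in a batch then form a matching, so there are at most $n$ of them, however large the batch is.

The second is to \emph{fix all the batches in advance}, each about $k\approx n^\mu$ times as large as the one before. Take two consecutive batches together, and toss a coin for each edge to decide which of the two it belongs to, but only when the algorithm needs to know. Every head is a reduction, so there are at most $n$ heads. Every edge of the later batch that survives is a tail, and only about $kn$ tails can be expected before $n$ heads appear.

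This bounds the load in each iteration directly. There is no induction over iterations, no analysis of degrees and no separate case for linear space. The algorithm never counts the surviving edges and needs no adjacency lists.

The bounds also improve slightly (Figure~\ref{fig:table}). The matching theorem holds for every $\mu\ge0$, and its failure probability is exponentially small in $n$ even with linear space. For set cover with fixed $c$, the number of rounds is $O(1/\mu)$ instead of $O(1/\mu^2)$.

\begin{figure}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|c|l|l|l}
\textbf{Problem} & \textbf{Ratio} & \textbf{Rounds} & \textbf{Space} & \textbf{Reference}\\\hline
Matching & $2$ & $O(c/\mu)$ if $\mu=\omega(\frac{\log\log n}{\log n})$ & $O(n^{1+\mu})$ & \cite{HLL18}\\
 & $2$ & $O(\log n)$ & $O(n)$ & \cite{HLL18}\\
 & $2$ & $O(\min\{c/\mu,\log n\})$, any $\mu\ge0$ & $O(n^{1+\mu})$ & Theorem~\ref{thm:matching}\\\hline
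Vertex cover & $2$ & $O(c/\mu)$ & $O(n^{1+\mu})$ & \cite{HLL18}, Theorem~\ref{thm:cover}\\\hline
Set cover & $f$ & $O((c/\mu)^2)$ & $O(fn^{1+\mu})$ & \cite{HLL18}\\
 & $f$ & $O\big(\frac c\mu\lceil\frac{c}{1+\mu}\rceil\big)$ & $O(fn^{1+\mu})$ & Theorem~\ref{thm:cover}\\\hline
\end{tabular}
\caption{Bounds for the weighted problems, with space measured per machine. A graph has $n$ vertices and $n^{1+c}$ edges. A set system has $n$ sets and $n^{1+c}$ elements, each in at most $f$ sets.}
\label{fig:table}
\end{figure}

\subsection{Related work}

Discarding input by means of a random sample is the filtering technique of Lattanzi et al.~\cite{LMSV11}, which Kumar et al.~\cite{KMVV15} extended as Sample-and-Prune. Combining it with the local ratio method on a central machine is the idea of \cite{HLL18}, the closest earlier work.

The sequential algorithms that we use are known. The one for set cover is due to Bar-Yehuda and Even~\cite{BE85}. The one for matching is the starting point of Paz and Schwartzman~\cite{PS17}, and our proof of Theorem~\ref{thm:lr} is the duality argument of Ghaffari and Wajc~\cite{GW19}.

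The probabilistic tools are also known. Tossing a coin for an edge only when a sorted scan reaches it is how Karger, Klein and Tarjan~\cite{KKT95} proved their sampling lemma for spanning forests. Korula and P\'al~\cite{KP09} used the same device in secretary problems, where a greedy matching of a sample sets prices on the vertices. Growing random prefixes have been used to parallelize the greedy algorithm for maximal independent set \cite{BFS12,GGKMR18}. Our contribution is to see that, with the right order inside each batch, these tools give the theorems of \cite{HLL18} in one step.

Random sampling has been applied to weighted matching in several other ways. Gamlath et al.~\cite{GKMS19}, extending an observation of McGregor and Vorotnikova, show that local ratio on a constant fraction of a randomly ordered stream leaves $O(n\log n)$ edges of positive residual weight in expectation. Assadi, Bateni and Mirrokni~\cite{ABM19} run the greedy algorithm on random subgraphs to get a $(2+\varepsilon)$-approximation in two rounds with $O(n^{1.5})$ space. Ratio $1+\varepsilon$ is attainable with heavier tools and superlinear space \cite{AG15,GKMS19}. Assadi~\cite{A25} gives a notably simple streaming algorithm of this kind. It relies on the structure of optimal odd-set covers and loses logarithmic factors in space.

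\subsection{The MapReduce Model}

We use the model of Karloff et al.~\cite{KSV10} with the conventions of \cite{HLL18}. The input is a simple graph with $n$ vertices and $m=n^{1+c}$ edges, and $0\le\mu<c$. The edges are spread arbitrarily over $q=\lceil m/n^{1+\mu}\rceil$ machines, with $O(n^{1+\mu})$ edges on each. One further machine is called central. In a round, each machine computes for polynomial time and then sends messages. What it stores, sends and receives must fit in $O(n^{1+\mu})$ words, where a word holds an identifier or a weight. An execution \emph{fails} if it would exceed this limit.

\subsection{Organization}

Section~\ref{sec:matching} proves the matching theorem. Section~\ref{sec:cover} applies the same lemma to set cover and vertex cover. Appendix~\ref{app:aux} proves the two binomial tail bounds that we use.

\section{Maximum weight matching}\label{sec:matching}

Let $G=(V,E)$ have edge weights $w_e$. We seek a matching $M$ with large weight $w(M)=\sum_{e\in M}w_e$.

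\subsection{The local ratio method}

Each vertex $v$ has a potential $\phi(v)$, initially zero. The \emph{residual weight} of an edge $e=uv$ is $r(e)=w_e-\phi(u)-\phi(v)$. The edge is \emph{live} if $r(e)>0$ and \emph{dead} otherwise. To \emph{reduce} a live edge $e=uv$, record its gain $g(e)=r(e)$, add $g(e)$ to both $\phi(u)$ and $\phi(v)$, and push $e$ on a stack. Potentials only increase, and they never exceed the largest weight.

\begin{tcolorbox}[title=Sequential local ratio algorithm for matching]
Reduce live edges, in any order, until all edges are dead. Then unwind the stack: starting from $M=\emptyset$, pop the edges one by one and add to $M$ each edge that meets no edge of $M$.
\end{tcolorbox}

\begin{theorem}[\cite{PS17,GW19}]\label{thm:lr}
The output $M$ satisfies $w(M^*)\le 2w(M)$ for every matching $M^*$.
\end{theorem}

\begin{proof}
Let $R$ be the set of reduced edges. At the end all edges are dead and all potentials are nonnegative, so
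\[
w(M^*)\le\sum_{v\in V}\phi(v)=2\sum_{e\in R}g(e).
\]
For $e=uv\in R$, let $P(e)$ consist of $e$ and the edges that meet $e$ and were reduced before it. Just before $e$ is reduced,
\[
w_e=g(e)+\phi(u)+\phi(v)\ge\sum_{e'\in P(e)}g(e').
\]
Each edge of $R$ either joins $M$ or is blocked by an edge of $M$ that was reduced later. So the sets $P(e)$ with $e\in M$ cover $R$, and $w(M)\ge\sum_{e\in R}g(e)$.
\end{proof}

\subsection{Random batches}

To \emph{scan} a set of edges, sort it once in decreasing order of residual weight, breaking ties by a fixed order on $E$. Then go through the list and reduce each edge that is live when its turn comes.

\begin{claim}\label{clm:scan}
The edges reduced in one scan form a matching.
\end{claim}

\begin{proof}
Let $r_0$ denote the residual weights at the start of the scan. Suppose that $e'$ is the first edge reduced in the scan that meets an edge $e$ reduced earlier in the scan. No reduction preceding $e$ in the scan touched its endpoints, so $g(e)=r_0(e)\ge r_0(e')$. Reducing $e$ therefore made $e'$ dead, a contradiction.
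\end{proof}

The analysis of space will use only the following two properties.
\begin{itemize}
\item[(P1)] A reduced edge becomes dead, and a dead edge stays dead.
\item[(P2)] The state at the start of a scan determines one ordering of $E$, which is followed whichever set is scanned. The scan makes at most $n$ reductions.
\end{itemize}

Set
\[
k=\lfloor n^\mu\rfloor+1,\qquad t=\lceil\log_k(m/n)\rceil .
\]
Since $k>n^\mu$ and $k\ge2$, we have $t\le\lceil c/\mu\rceil$ when $\mu>0$, and $t\le\lceil c\log_2n\rceil$ always.

\begin{algorithm}[ht]
\caption{A $2$-approximation for maximum weight matching.}\label{alg:main}
\begin{algorithmic}[1]
\State Put each edge independently into one of $B_0,\dots,B_t$, choosing $B_i$ with probability $\frac{k^i}{1+k+\dots+k^t}$
\For{$i=0,\dots,t$}
  \State Send the set $L_i$ of live edges of $B_i$ to the central machine
  \State Scan $L_i$ \Comment{on the central machine}
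\EndFor
\State Unwind the stack and \textbf{return} the matching
\end{algorithmic}
\end{algorithm}

By (P1), scanning $L_i$ is the same as scanning $B_i$, and it leaves every edge of $B_i$ dead for good. So Algorithm~\ref{alg:main} is a run of the sequential algorithm, and Theorem~\ref{thm:lr} applies for every choice of batches. It remains to show that each $L_i$ fits on one machine.

\begin{lemma}\label{lem:batch}
Let $N=4(k+1)n$. For every $i$, we have $\Pr[\,|L_i|\ge N\,]\le\exp(-n)$.
\end{lemma}

\begin{proof}
The size of $B_0$ is binomial with mean at most $m/k^t\le n$, so the case $i=0$ follows from Fact~\ref{fact:tail}(a).

Let $i\ge1$. Condition on $B_0,\dots,B_{i-2}$ and on the union $U=B_{i-1}\cup B_i$. This fixes the state at the start of iteration $i-1$, and hence the ordering in (P2). Independently, each edge of $U$ lies in $B_{i-1}$ (``heads'') with probability $1/(k+1)$, and in $B_i$ (``tails'') otherwise.

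Carry out iteration $i-1$ by going through $U$ in order. If the current edge is dead, skip it. If it is live, toss its coin, and reduce it if the coin shows heads. This is exactly the scan of $B_{i-1}$, so by (P2) at most $n$ heads appear. An edge of $L_i$ is still live after this scan, so by (P1) it was live at its turn, and its coin was tossed.

Thus $|L_i|\ge N$ implies that at least $N$ coins are tossed and that at most $n$ of the first $N$ show heads. Whether a coin is tossed depends only on earlier tosses, so the outcomes, padded with extra tosses if necessary, form an i.i.d.\ sequence. The number of heads among the first $N$ is binomial with mean $4n$. By Fact~\ref{fact:tail}(b), it is at most $n$ with probability at most $\exp(-n)$.
\end{proof}

\subsection{MapReduce implementation}

\begin{theorem}\label{thm:matching}
For every $0\le\mu<c$, a $2$-approximate maximum weight matching can be computed in MapReduce with $O(n^{1+\mu})$ space per machine and failure probability $O(\log n)\exp(-n)$. The number of rounds is always $O(\log n)$, and it is $O(c/\mu)$ when $\mu>0$.
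\end{theorem}

\begin{proof}
Each machine chooses the batches of its own edges and keeps a copy of $\phi$, so it knows which of them belong to $L_i$. By Lemma~\ref{lem:batch}, all the sets $L_i$ have size less than $N=O(n^{1+\mu})$, except with probability $(t+1)\exp(-n)$.

After scanning $L_i$, the central machine returns each reduced edge to the machine it came from, marked with $i$. This stores the stack. It then broadcasts $\phi$ in two rounds, in the standard way: it cuts $\phi$ into $q$ pieces and sends one to each machine, and each machine forwards its piece to all the others. Since $m\le n^2$, we have $q\le n$, so a machine forwards at most $q\lceil n/q\rceil\le2n$ entries.

To unwind the stack, for $i=t,\dots,0$ the machines send the edges marked $i$ to the central machine, which adds to $M$ those that meet no edge of $M$. By Claim~\ref{clm:scan} these edges are disjoint, so there are at most $n$ of them and their order is irrelevant.

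The total is $O(t+1)$ rounds. The stated bounds follow from the bounds on $t$, as $\mu<c\le1$.
\end{proof}

\section{$f$-approximation for weighted set cover}\label{sec:cover}

We are given sets $S_1,\dots,S_n$ with positive weights $w_1,\dots,w_n$. Their union has $m=n^{1+c}$ elements, each of which lies in at most $f$ sets. We seek a subfamily of minimum weight with the same union. As in \cite{HLL18}, each element is stored with the list of sets containing it, and a machine has $O(fn^{1+\mu})$ space. Vertex cover is the case in which the sets are the vertices of a graph and the elements are its edges, so that $f=2$ and $c\le1$.

\subsection{The local ratio method}

Each set $S_s$ has a residual weight $r_s$, initially $w_s$. An element is \emph{live} if every set containing it has positive residual weight. To \emph{reduce} a live element $j$, let $g(j)$ be the least of these residual weights and subtract $g(j)$ from each of them.

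\begin{tcolorbox}[title=Sequential local ratio algorithm for set cover]
Reduce live elements, in any order, until none is left. Output $C=\{s: r_s=0\}$.
\end{tcolorbox}

\begin{theorem}[\cite{BE85}]\label{thm:lrcover}
The output $C$ is a cover, and $w(C)\le f\,w(C^*)$ for every cover $C^*$.
\end{theorem}

\begin{proof}
Residual weights stay nonnegative and no element is live at the end, so $C$ is a cover. Put $g(j)=0$ if $j$ was never reduced. Then $\sum_{j\in S_s}g(j)=w_s-r_s\le w_s$, with equality for $s\in C$. Hence
\[
w(C)\le f\sum_j g(j)\le f\sum_{s\in C^*}\sum_{j\in S_s}g(j)\le f\,w(C^*).\qedhere
\]
\end{proof}

\subsection{MapReduce implementation}

\begin{theorem}\label{thm:cover}
For every $0<\mu<c$, an $f$-approximate minimum weight set cover can be computed in $O\big(\frac c\mu\lceil\frac c{1+\mu}\rceil\big)$ MapReduce rounds with $O(fn^{1+\mu})$ space per machine and failure probability $O(c/\mu)\exp(-n)$. The number of rounds is thus $O((c/\mu)^2)$ in general and $O(c/\mu)$ for vertex cover.
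\end{theorem}

\begin{proof}
Gather the $n$ weights on the central machine. Run lines 1--4 of Algorithm~\ref{alg:main} with elements in place of edges, scanning in any fixed order, and output $C$. Property (P1) is immediate. Property (P2) holds because each reduction brings a new set to residual weight zero. So no element is live at the end, and Theorem~\ref{thm:lrcover} gives the approximation ratio. Lemma~\ref{lem:batch} used only (P1) and (P2), so the central machine receives $O(fN)$ words in each iteration, except with total probability $(t+1)\exp(-n)$.

After each scan the residual weights must be broadcast, and $q$ may now exceed $n$. Let $d=\lceil n^{1+\mu}\rceil$. The two-round broadcast of Theorem~\ref{thm:matching} lets one machine inform up to $d$ others, each of which forwards at most $n+d$ entries. Apply it level by level in a $d$-ary tree rooted at the central machine. Depth $h=\lceil c/(1+\mu)\rceil$ suffices, since $d^h\ge\lceil n^c\rceil\ge q$. So each of the $t+1=O(c/\mu)$ iterations takes $O(h)$ rounds. Finally, $h=O(c/\mu)$ in general, and $h=1$ when $c\le1$.
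\end{proof}

\appendix
\section{Auxiliary Results}\label{app:aux}

\begin{fact}[Chernoff bounds]\label{fact:tail}
Let $X$ be a binomial random variable.
\begin{itemize}
\item[(a)] If $\E X\le n$, then $\Pr[X\ge4n]\le\exp(-n)$.
\item[(b)] If $\E X=4n$, then $\Pr[X\le n]\le\exp(-n)$.
\end{itemize}
\end{fact}

\begin{proof}
If $X$ counts successes in $\ell$ trials of probability $p$, then $\E[z^X]=(1+(z-1)p)^\ell\le\exp((z-1)\E X)$ for all $z>0$. Markov's inequality with $z=2$ bounds the probability in (a) by $2^{-4n}\exp(n)$. With $z=1/2$ it bounds the probability in (b) by $2^n\exp(-2n)$. Both are at most $\exp(-n)$.
\end{proof}

\end{document}
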